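# The high-field limit of the Wigner–BGK equation: a short proof and a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manzini and Frosali state that the solution of the high-field Wigner–BGK equation differs from its drift-diffusion approximation, initial layer included, by $O(\varepsilon^2)$. Their proof quotes a uniform bound on the kinetic semigroup. We give a short, elementary proof of their estimate from that bound, and we prove the bound under an explicit condition on the Hessian of the potential. We also show that the theorem is false as printed: for a smooth, compactly supported potential satisfying all its hypotheses, the error can be unbounded as $\varepsilon\to0$.

## 1. Setting and results

### The equation

Fix $\nu,\beta,m,\hbar>0$, an integer $k>d/2$ and a real potential $V$ on $\mathbb R^d$. Put $h=\hbar/2m$. For $f=f(x,v)$ write
$$\hat f(x,\eta)=\int fe^{-iv\cdot\eta}\,dv,\qquad \langle f\rangle=\int f\,dv .$$
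Let $H^j_l=H^j_x\otimes L^2((1+|v|^{2l})dv)$ and $X_l=H^0_l$. Thus $f\in H^j_l$ means $\hat f\in H^j_xH^l_\eta$. An unlabelled norm is that of $L^2_x$. The space $H^N_{\rm ul}$ consists of the functions whose $H^N$ norms on unit balls are uniformly bounded.

Define
$$Sf=-v\cdot\nabla_xf,\qquad \widehat{\Theta f}=i\,\delta V\hat f,\qquad \delta V=\frac{V(x+h\eta)-V(x-h\eta)}{\hbar}.$$
Let $F=(\beta m/2\pi)^{d/2}e^{-\beta m|v|^2/2}$. The corrected Maxwellian $\Phi$, written $F+\hbar^2F^{(2)}$ in [1], is given by
$$\hat\Phi(x,\eta)=e^{-|\eta|^2/2\beta m}\Big(1-\frac{\eta\cdot A(x)\eta}{2\beta m}\Big),\qquad A=\frac{\beta^2\hbar^2}{12m}\nabla^2V. \tag{1}$$
For $0<\varepsilon\le1$ the equation is
$$\partial_tw=Sw+\varepsilon^{-1}Lw,\qquad Lw=\Theta w-\nu w+\nu\langle w\rangle\Phi,\qquad w(0)=w_0 .$$
We write $w(t)=Z_\varepsilon(t)w_0$.

### The approximation

Set
$$B=\nu-\Theta,\quad G(\tau)=e^{-\tau B},\quad M=\nu B^{-1}\Phi,\quad Pf=\langle f\rangle M,\quad Q=1-P,\quad \Psi n=B^{-1}QS(nM).$$
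Then $L=-BQ$. The macroscopic coefficients are
$$E=\frac{\nabla V}{\nu m},\quad \Pi=\frac{I+A}{\beta m}+2E\otimes E,\quad D=\frac{\Pi-E\otimes E}{\nu},\quad W=\frac{\nabla\cdot\Pi-E\,\nabla\cdot E}{\nu}.$$
With $n_0=\langle w_0\rangle$ and $n_1=\langle SB^{-1}Qw_0\rangle$, let $n$ solve
$$\partial_tn=\nabla\cdot(En)+\varepsilon\nabla\cdot(D\nabla n+Wn),\qquad n(0)=n_0+\varepsilon n_1. \tag{2}$$
The initial layer terms are
$$\tilde\psi_0(\tau)=G(\tau)Qw_0,\qquad \tilde\varphi_1(\tau)=-\int_\tau^\infty PS\tilde\psi_0(\sigma)\,d\sigma,$$
$$\tilde\psi_1(\tau)=-G(\tau)\Psi n_0+\int_0^\tau G(\tau-\sigma)QS\tilde\psi_0(\sigma)\,d\sigma .$$
With $\ell=\tilde\varphi_1+\tilde\psi_1$, the approximation of [1] is
$$w_{\rm app}(t)=n(t)M+\varepsilon\Psi n(t)+\tilde\psi_0(t/\varepsilon)+\varepsilon\ell(t/\varepsilon).$$

### Previous work

Poupaud [3] treated the classical high-field limit. Manzini and Frosali [1] treated the quantum equation by the modified Chapman–Enskog method of Mika and Banasiak [4]. Their main result, Theorem 9.1, assumes
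$$V\in H^{k+2},\qquad \nabla\Delta V\in W^{5,\infty},\qquad D\ge cI\ \text{ for some }c>0. \tag{H}$$
It asserts that, for every $w_0\in H^4_{k+2}$ and $T>0$,
$$\sup_{0\le t\le T}\|w(t)-w_{\rm app}(t)\|_{X_k}\le C\varepsilon^2. \tag{E}$$
See also their journal paper [2]. My comments concern the text of [1]; I have not compared the hypotheses of [2]. I know of no proof by another method.

The proof in [1] uses two inputs that are absent from (H). Both enter in its Lemma 9.1.

First, that lemma assumes $V\in H^{k+4}$. We need only
$$V\in H^{k+4}_{\rm ul}, \tag{R}$$
which follows from (H) when $k\le4$ (see Section 2).

Second, it quotes without proof that
$$K_\varepsilon:=\sup_{0\le t\le T}\|Z_\varepsilon(t)\|_{X_k\to X_k}$$
is bounded uniformly in $\varepsilon$.

### What is new

**Theorem 1 (error estimate).** *Assume (H) and (R). There is $C$, independent of $\varepsilon$ and $w_0$, such that*
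$$\sup_{0\le t\le T}\|w(t)-w_{\rm app}(t)\|_{X_k}\le CK_\varepsilon\,\varepsilon^2\|w_0\|_{H^4_{k+2}} .$$

**Theorem 2 (stability).** *Let $a_*=\min_{y>0}(1+e^y)/y=3.59\ldots$ Assume (H) and*
$$-I\le A(x)\le a_*I\quad\text{for all }x. \tag{C}$$
*Then $\|Z_\varepsilon(t)\|_{X_k\to X_k}\le Ce^{Ct}$ uniformly in $\varepsilon$. Hence (H), (R) and (C) imply (E).*

Condition (C) holds if $\beta^2\hbar^2\|\nabla^2V\|_\infty\le12m$. So it holds for any fixed potential once $\hbar$ is small, which is the regime in which $\Phi$ is derived.

**Theorem 3 (neither input can be dropped).** *Let $d=1$.*

*(a) Let $\nu=\beta=m=\hbar=1$. There is $V\in C_c^\infty$ satisfying (H) such that, for all $k\ge1$ and $T>0$, some $w_0\in H^4_{k+2}$ has*
$$\limsup_{\varepsilon\to0}\ \sup_{0\le t\le T}\|w(t)-w_{\rm app}(t)\|_{X_k}=\infty .$$

*(b) If $V$ is compactly supported and satisfies (H), and (E) holds for $w_0=e^{-x^2}F$, then $V$ satisfies (R).*

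Thus the printed implication (H) ⇒ (E) cannot be proved. Theorem 1 gives its full conclusion, with the same data, norm, approximation and rate, from the inputs that the original proof uses. Theorem 2 supplies the unproved input under (C). I do not claim that (C) is the weakest sufficient condition.

The proof of Theorem 1 uses a commutator formula, one energy estimate and Duhamel's formula. It needs none of the Fredholm theory, analytic semigroups, fractional powers, time cut-offs or auxiliary problems of [1], and it uses no result of [1]. Sections 2 and 3 contain the whole proof when $k\le2$, which includes the smallest weights for $d\le3$, or when $V\in H^{k+6}_{\rm ul}$. Section 5 adds one estimate for the remaining case.

## 2. The collisionless flow

Throughout, $C$ denotes a constant and $p(\tau)$ a polynomial with nonnegative coefficients. Both are independent of $\varepsilon$ and may change from line to line.

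Under (H), Sobolev embedding gives $V\in W^{2,\infty}$, so $\Delta V\in W^{6,\infty}$. The interior gradient and $H^2$ estimates for Poisson's equation, applied to derivatives of $V$ on unit balls, give
$$V\in W^{7,\infty}\cap H^8_{\rm ul}. \tag{3}$$
In particular $A,E,D,W\in W^{4,\infty}$.

We use the standard Sobolev product rule, localized by a partition of unity:
$$\|u\phi\|_{H^l}\le C\|u\|_{H^r_{\rm ul}}\|\phi\|_{H^s}\qquad\text{if }\ 0\le l\le\min(r,s),\quad \max(r,s)\ge k. \tag{4}$$
Applying it in $\eta$, with Leibniz's rule in $x$, shows that
$$\hat f\mapsto u(x\pm h\eta)\hat f\ \text{ is bounded on }H^j_l\ \text{ if }u\in H^{j+\max(l,k)}_{\rm ul}. \tag{5}$$

Let $U(\tau)=e^{\tau(\varepsilon S+\Theta)}$.

**Lemma 4.** *Let $V\in H^N_{\rm ul}$ with $N>k$, and let $j+\max(l,k)\le N$. Then $\|U(\tau)\|_{H^j_l\to H^j_l}\le p(\tau)$ for $\tau\ge0$ and $0\le\varepsilon\le1$.*

*Proof.* On $H^j_l$ the group $e^{sS}f=f(x-sv,v)$ is isometric, and $\Theta$ is bounded by (5). So $U$ is a strongly continuous group there. It is unitary on $X_0$, where $\Theta$ is skew-adjoint.

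A first-order derivative $\partial$ in $x$ or $\eta$ commutes with $S$. Hence, in the variables $(x,\eta)$,
$$\partial U(\tau)f=U(\tau)\partial f+i\int_0^\tau U(\tau-\sigma)(\partial\,\delta V)U(\sigma)f\,d\sigma. \tag{6}$$
Use (6) to raise first $l$, with $j=0$, and then $j$. At each step $\partial\,\delta V$ is bounded on the preceding space by (5), so the bound remains polynomial. ∎

Put $Y_j=H^j_{k+j}$, so that $Y_0=X_k$ and $S:Y_j\to Y_{j-1}$ is bounded. Let $j\le3$ and $k+2j\le N$. Lemma 4 with $\varepsilon=0$ bounds $G(\tau)$ on $Y_j$ by $e^{-\nu\tau}p(\tau)$. Since $B^{-1}=\int_0^\infty G(\tau)\,d\tau$, the following maps are bounded:
$$B^{-1},P,Q:Y_j\to Y_j,\qquad n\mapsto nM:H^j\to Y_j,\qquad \Psi:H^j\to Y_{j-1}\quad(j\ge1). \tag{7}$$

## 3. Proof of Theorem 1

Normalize $\|w_0\|_{H^4_{k+2}}=1$. By (R), the bounds (7) hold for $j\le2$.

**Step 1: moments.** We have $\hat M=\hat\Phi/(1-i\delta V/\nu)$ and $\delta V=\nu E\cdot\eta+O(|\eta|^3)$. Expanding at $\eta=0$ gives
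$$\langle M\rangle=1,\qquad\langle vM\rangle=-E,\qquad\langle v\otimes vM\rangle=\Pi .$$
Since $\delta V(x,0)=0$, we have $\langle\Theta f\rangle=0$ for every $f$. For the same reason, $\langle f\rangle=0$ implies $\langle Gf\rangle=\langle B^{-1}f\rangle=0$ and $\langle vB^{-1}f\rangle=\nu^{-1}\langle vf\rangle$. Therefore
$$\langle S(nM)\rangle=\nabla\cdot(En),\qquad n_1=-\nu^{-1}\nabla\cdot(\langle vw_0\rangle+En_0),$$
$$\langle S\Psi n\rangle=\nu^{-1}\nabla\cdot\big[\nabla\cdot(n\Pi)-E\,\nabla\cdot(En)\big]=\nabla\cdot(D\nabla n+Wn).$$
So $\|n(0)\|_{H^3}\le C$, and (2) says exactly that
$$\partial_t(nM)=PS(nM+\varepsilon\Psi n). \tag{8}$$

**Step 2: bounds on the approximation.** For fixed $\varepsilon$, equation (2) is uniformly parabolic with $W^{4,\infty}$ coefficients. By the usual Galerkin method it has a unique solution in $C([0,T];H^3)\cap L^2(0,T;H^4)$.

Apply $\partial^\alpha$ with $|\alpha|\le3$, and pair with $\partial^\alpha n$. The top-order drift term equals $-\frac12\int(\nabla\cdot E)|\partial^\alpha n|^2$. Integrating the $\varepsilon$-terms by parts once gives
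$$\tfrac12\tfrac{d}{dt}\|n\|_{H^3}^2+c\varepsilon\|\nabla n\|_{H^3}^2\le C\|n\|_{H^3}^2+C\varepsilon\|n\|_{H^3}\|\nabla n\|_{H^3}.$$
Young's and Gronwall's inequalities bound $\sup_t\|n\|_{H^3}^2+\varepsilon\int_0^T\|n\|_{H^4}^2\,dt$. Put $\omega(t)=\|n\|_{H^3}+\|\partial_tn\|_{H^2}$. By (2),
$$\sup_{t\le T}\big(\|n\|_{H^3}+\|\partial_tn\|_{H^1}\big)+\int_0^T\omega\,dt\le C. \tag{9}$$
The formulas for the layer terms and (7) give
$$\|\tilde\psi_0(\tau)\|_{Y_2}+\|\ell(\tau)\|_{Y_1}\le e^{-\nu\tau}p(\tau). \tag{10}$$
In particular $w_{\rm app}\in C([0,T];Y_1)\cap C^1([0,T];X_k)$, and it is bounded in $X_k$ uniformly in $\varepsilon$.

**Step 3: the residual.** From $L=-BQ$ and the definitions,
$$L(nM)=0,\qquad L\Psi n=-QS(nM),\qquad \tilde\psi_0'=L\tilde\psi_0,\qquad \ell'=L\ell+S\tilde\psi_0 .$$
Together with (8), these give
$$(\partial_t-S-\varepsilon^{-1}L)w_{\rm app}=\varepsilon g(t)-\varepsilon S\ell(t/\varepsilon),\qquad g:=\Psi\partial_tn-QS\Psi n. \tag{11}$$
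Also $\ell(0)=-n_1M-\Psi n_0$, so $w_{\rm app}(0)=w_0+\varepsilon^2\Psi n_1$. Thus
$$w_{\rm app}(t)-w(t)=\varepsilon^2Z_\varepsilon(t)\Psi n_1-\varepsilon\int_0^tZ_\varepsilon(t-s)S\ell(s/\varepsilon)\,ds+\varepsilon\int_0^tZ_\varepsilon(t-s)g(s)\,ds. \tag{12}$$
By (7) and (10), the first two terms have norm at most $CK_\varepsilon\varepsilon^2$.

**Step 4: zero mass gains a factor $\varepsilon$.** We have $\langle g\rangle=0$, and $\|g\|_{X_k}\le C$ by (9). Since $\langle\Theta f\rangle=0$, every $f\in Y_1$ satisfies
$$\langle U(\tau)f\rangle-\langle f\rangle=\varepsilon\int_0^\tau\langle SU(\sigma)f\rangle\,d\sigma. \tag{13}$$
By Lemma 4 the right side has norm at most $\varepsilon p(\tau)\|f\|_{Y_1}$.

Suppose $V\in H^{k+6}_{\rm ul}$, which by (3) is automatic for $k\le2$. Then (7) with $j=3$ gives $\|g\|_{Y_1}\le C\omega$, and so
$$\|\langle U(\tau)g(s)\rangle\|\le\varepsilon\,p(\tau)\,\omega(s). \tag{14}$$
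For $k\ge3$, Section 5 proves (14) under (R) alone.

Duhamel's formula for the perturbation $\nu\langle\cdot\rangle\Phi$ reads
$$Z_\varepsilon(t)f=e^{-\nu t/\varepsilon}U(t/\varepsilon)f+\nu\int_0^{t/\varepsilon}e^{-\nu\tau}Z_\varepsilon(t-\varepsilon\tau)\big[\langle U(\tau)f\rangle\Phi\big]\,d\tau .$$
With (14) it yields
$$\|Z_\varepsilon(t-s)g(s)\|_{X_k}\le Ce^{-\nu(t-s)/2\varepsilon}+CK_\varepsilon\,\varepsilon\,\omega(s).$$
Integrate in $s$, using (9) and $K_\varepsilon\ge1$. The last term of (12) is then also at most $CK_\varepsilon\varepsilon^2$. ∎

## 4. Proof of Theorem 2

We show that between two collisions the $L^2$ norm of the density grows by a factor of at most $1+O(\varepsilon)$:
$$\|\langle U(\tau)(\rho\Phi)\rangle\|\le(1+\varepsilon p(\tau))\|\rho\|\qquad(\rho\in L^2_x). \tag{15}$$
Write $R_sf=\langle e^{sS}f\rangle=\int f(x-sv,v)\,dv$. Note that
$$\|R_sf\|\le\int\|f(\cdot,v)\|\,dv\le C\|f\|_{X_k}.$$

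**Step 1: free flight.** We use Gaussian localization, as in the wave-packet proof of the sharp Gårding inequality [5].

For $-1\le a\le a_*$ and $y\ge0$ we have $|1-ay|\le e^y$. So (1) and (C) give $|\hat\Phi|\le1$. For each frozen point $z$, the convolution
$$C_z\rho(x)=\int\rho(x-sv)\Phi(z,v)\,dv$$
has Fourier multiplier $\hat\Phi(z,s\xi)$, and is therefore a contraction on $L^2$.

For $s>0$ let $\chi_z(x)=(\pi s)^{-d/4}e^{-|x-z|^2/2s}$, so that $\int\chi_z(x)^2\,dz=1$. Then $\tilde C=\int\chi_zC_z\chi_z\,dz$ is also a contraction, since
$$|(\tilde C\rho,\rho')|\le\int\|\chi_z\rho\|\,\|\chi_z\rho'\|\,dz\le\|\rho\|\,\|\rho'\| .$$
Multiplying the two Gaussians gives $\tilde C\rho(x)=\int\rho(x-sv)\tilde\Phi(x,v)\,dv$, where
$$\tilde\Phi(x,v)=e^{-s|v|^2/4}\int\chi_z(x-sv/2)^2\,\Phi(z,v)\,dz .$$
We have $|\partial_x^\alpha\Phi|\le C(1+|v|^2)F$ for $|\alpha|\le2$. Expand $\Phi(z,v)$ at $z=x-sv/2$. The linear term integrates to zero, and so
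$$|\tilde\Phi(x,v)-\Phi(x-sv,v)|\le Cs(1+|v|^4)F(v).$$
Minkowski's inequality now gives
$$\|R_s(\rho\Phi)\|\le(1+Cs)\|\rho\|. \tag{16}$$

**Step 2: the field acts almost unitarily on densities.** Write $V(x)=\int e^{iq\cdot x}\mu(q)\,dq$. Then $\mu(-q)=\overline{\mu(q)}$, and $\int(1+|q|^2)|\mu|\,dq<\infty$ because $V\in H^{k+2}$. We have
$$\Theta=\frac i\hbar\int\mu(q)(J_q^+-J_q^-)\,dq,\qquad J_q^\pm f=e^{iq\cdot x}f(x,v\pm hq).$$
The substitution $v'=v\pm hq$ gives
$$R_sJ_q^\pm f=\mathcal T_q^\pm R_s\big[e^{isq\cdot(\pm hq/2-v)}f\big],\qquad \mathcal T_q^\pm\rho(x):=e^{iq\cdot(x\pm shq/2)}\rho(x\pm shq).$$
The operator $\mathcal T_q^\pm$ is unitary, with adjoint $\mathcal T_{-q}^\pm$. Hence
$$\Gamma_s=\frac i\hbar\int\mu(q)(\mathcal T_q^+-\mathcal T_q^-)\,dq$$
is skew-adjoint. The exponential in square brackets differs from $1$ by at most $Cs(1+|q|^2)(1+|v|)$. Therefore
$$\|R_s\Theta f-\Gamma_sR_sf\|\le Cs\|f\|_{X_{k+1}}. \tag{17}$$

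Fix $\tau$ and put $y(\sigma)=R_{\varepsilon(\tau-\sigma)}U(\sigma)f$. Then $y'(\sigma)=R_{\varepsilon(\tau-\sigma)}\Theta U(\sigma)f$. By (17), skew-adjointness and Lemma 4,
$$\tfrac{d}{d\sigma}\|y\|^2\le\varepsilon\,p(\tau)\|f\|_{X_{k+1}}\|y\|\qquad(0\le\sigma\le\tau).$$
Thus $\|\langle U(\tau)f\rangle\|\le\|R_{\varepsilon\tau}f\|+\varepsilon p(\tau)\|f\|_{X_{k+1}}$. Taking $f=\rho\Phi$ and using (16) proves (15).

**Step 3: summing over collisions.** Expansion in collisions is classical; see [6] for a recent use in diffusive limits. Let $\|w_0\|_{X_k}=1$ and $u(\tau)=w(\varepsilon\tau)$. Then
$$u(\tau)=e^{-\nu\tau}U(\tau)w_0+\nu\int_0^\tau e^{-\nu\sigma}U(\sigma)\big[\langle u(\tau-\sigma)\rangle\Phi\big]\,d\sigma. \tag{18}$$
Put $\varrho(\tau)=\|\langle u(\tau)\rangle\|$ and $\bar\varrho(\tau)=\int_0^\tau\nu e^{-\nu(\tau-\sigma)}\varrho(\sigma)\,d\sigma$. By (15) and (18),
$$\varrho\le\bar\varrho+r,\qquad r:=\kappa+\varepsilon\,\kappa*\varrho,\qquad\kappa(\tau):=e^{-\nu\tau}p(\tau),$$
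where $*$ is convolution on $[0,\tau]$. So $\bar\varrho'=\nu(\varrho-\bar\varrho)\le\nu r$. Since $\kappa$ is bounded and integrable,
$$\varrho(\tau)\le r(\tau)+\nu\int_0^\tau r\le C+C\varepsilon\int_0^\tau\varrho .$$
Gronwall's inequality gives $\varrho(\tau)\le Ce^{C\varepsilon\tau}$. Inserting this in (18) and using Lemma 4 gives $\|u(\tau)\|_{X_k}\le Ce^{C\varepsilon\tau}$. ∎

## 5. The regularity condition (R)

### Proof of (14) for $k\ge3$

By Step 1 of Section 3,
$$g=-SB^{-1}S(nM)+\Big[\Psi\partial_tn+M\,\nabla\cdot(D\nabla n+Wn)+SB^{-1}\big(M\,\nabla\cdot(En)\big)\Big]. \tag{19}$$
The bracket has $Y_1$ norm at most $C\omega$, by (7) with $j\le2$.

In the variables $(x,\eta)$ we have $S=-i\nabla_x\cdot\nabla_\eta$ and $B=\nu-i\delta V$. By Leibniz's rule, $SB^{-1}S(nM)$ is a finite linear combination of terms
$$\hat f=B^{-r}\,\partial_x^\alpha\partial_\eta^{\alpha'}(n\hat\Phi)\prod_\iota(\partial^{\gamma_\iota}V)(x\pm_\iota h\eta),\qquad|\alpha|\le2,\quad|\alpha|+\sum_\iota|\gamma_\iota|\le4. \tag{20}$$
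Each lies in $X_k$ by (5). Since $\langle g\rangle=0$, it suffices to show, for each term, that
$$\|\langle U(\tau)f\rangle-\langle f\rangle\|\le\varepsilon p(\tau)\|n\|_{H^3}.$$
If all $|\gamma_\iota|\le2$, then $\|f\|_{Y_1}\le C\|n\|_{H^3}$ by (5), and (13) applies.

Otherwise exactly one factor has order $2+b$ with $b\in\{1,2\}$. Write $\hat f=u(x\pm h\eta)\hat f_1$, where $u$ is that derivative of $V$, and put $l=k+1-b$. Then $u\in H^{l+1}_{\rm ul}$. In $f_1$, the sum $|\alpha|+\sum|\gamma_\iota|$ is at most $2-b$. So (5) and Lemma 4 bound $f_1$ in $H^{1+b}_{k+1}\cap H^b_{k+2}$ by $C\|n\|_{H^3}$.

We now differentiate only in directions along which the rough factor is constant. The operator $\Lambda=\nabla_\eta\mp h\nabla_x$ annihilates $u(x\pm h\eta)$. Define
$$\|f\|_*=\sum_{|\gamma|\le b}\|\Lambda^\gamma f\|_{H^1_l}.$$
This norm has three properties.

1. $\|f\|_*\le C\|n\|_{H^3}$. Indeed $\Lambda^\gamma f=u\Lambda^\gamma f_1$, and $\Lambda^\gamma f_1\in H^1_l\cap X_{l+1}$. Since $l+1\ge k$, we can apply (4) with $(r,s)=(l+1,l)$, or with $(l,l+1)$ when the $x$-derivative falls on $u$.

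2. $\|U(\tau)\phi\|_*\le p(\tau)\|\phi\|_*$ for all $\phi$. Start from Lemma 4 on $H^1_l$ and apply (6) $b$ times with $\partial=\Lambda$. Derivatives of $\delta V$ of order at most two are bounded on $H^1_l$ by (5).

3. $\|\langle S\phi\rangle\|\le C\|\phi\|_*$ for all $\phi$. After Fourier transformation $x\to\xi$, the norm $\|\cdot\|_*$ is equivalent to the $L^2$ norm with multiplier $(1+|\xi|)(1+|v|)^l(1+|v\pm h\xi|)^b$. The claim follows from Cauchy–Schwarz in $v$, because Hölder's inequality gives
$$\int(1+|v|)^{-2(k-b)}(1+|v\pm h\xi|)^{-2b}\,dv\le\int(1+|v|)^{-2k}\,dv<\infty .$$

By properties 2 and 3 and density of Schwartz functions, (13) extends to $f$, with right side bounded by $\varepsilon p(\tau)\|f\|_*$. Property 1 finishes the proof. ∎

### Proof of Theorem 3(b)

By (3) we may assume $k\ge5$. Section 3 applies with weight $1$ in place of $k$. By (E), the function $e_\varepsilon=\varepsilon^{-2}(w_{\rm app}-w)$ is bounded in $L^\infty(0,T;X_k)$. By (11),
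$$\varepsilon(\partial_t-S)e_\varepsilon-Le_\varepsilon=g-S\ell(t/\varepsilon).$$
Pass to weak limits $e_*,n_*$ along a sequence $\varepsilon\to0$, using (9) and (10). The limit $n_*$ solves $\partial_tn_*=\partial_x(En_*)$ with datum $e^{-x^2}$, so it is positive everywhere. The corresponding residual satisfies $g_*=-Le_*\in X_k$ for almost every $t$. Fix such a $t$.

The bracket in (19) lies in $X_k$, by (7) with $j\le1$. Hence $SB^{-1}S(n_*M)\in X_k$.

Suppose $V\in H^N$ with $N\in\{k+2,k+3\}$. Since $H^{N-3}(\mathbb R)$ is an algebra, the terms (20) with all $|\gamma_\iota|\le3$ lie in $X_{N-3}$. The remaining terms sum to a nonzero constant times
$$n_*\hat\Phi\,(\nu-i\delta V)^{-3}\big[V^{(4)}(x+h\eta)-V^{(4)}(x-h\eta)\big].$$
This function is therefore in $H^{N-3}_\eta$ for almost every $x$. Choose such an $x$ to the right of $\operatorname{supp}V$. There $\hat\Phi=\hat F>0$, and the two translates have disjoint compact supports in $\eta$. It follows that $V\in H^{N+1}$. Applying this twice, starting from $N=k+2$, gives $V\in H^{k+4}$. ∎

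## 6. The counterexample: proof of Theorem 3(a)

We find a growing mode with $x$ frozen and transfer it to data oscillating at frequency $1/\varepsilon$. This is a familiar route to ill-posedness; see [7] for kinetic examples. Complex data are allowed, since we can take real and imaginary parts.

**Step 1: a growing mode.** For $\operatorname{Re}z>0$ and $\zeta>0$ put
$$\Delta_\zeta(z)=\int F(v)\Big[\frac1{z+i\zeta v}-\frac{36}{(z+i\zeta v)^3}\Big]dv-1 .$$
As $\zeta\to0$ this converges locally uniformly to
$$z^{-1}-36z^{-3}-1=-z^{-3}(z+3)(z^2-4z+12),$$
which vanishes at $2+2\sqrt2\,i$. By Hurwitz's theorem we can fix $\zeta>0$ and $z$ with $\Delta_\zeta(z)=0$ and $\operatorname{Re}z>3/2$. Put $a=36/\zeta^2$.

Take an even $\theta\ge0$ in $C_c^\infty$ with $\theta(0)=12a$ and with $\delta=\int\theta$ small. Let $V_0''=\theta$ and $V_0(0)=V_0'(0)=0$. Set $V=\chi V_0$, where $\chi\ge0$ is a fixed even cut-off equal to $1$ near $0$.

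Since $|V_0'|\le\delta$, we have $V''\ge-C\delta$. For small $\delta$, therefore,
$$D=1+(V')^2+V''/12\ge1/2 .$$
So (H) and (R) hold for every $k$.

At $x=0$, evenness gives $\delta V=0$, and $\Phi(0,\cdot)=F+\frac a2F''$. Let $\phi(v)=\Phi(0,v)/(z+i\zeta v)$. Two integrations by parts give $\langle\phi\rangle=\Delta_\zeta(z)+1=1$. Hence
$$(L|_{x=0}-i\zeta v)\phi=(z-1)\phi,\qquad\operatorname{Re}(z-1)>\tfrac12. \tag{21}$$

**Step 2: the contrary assumption.** Suppose the conclusion of Theorem 3(a) fails for some $k$ and $T$. The approximation is bounded uniformly in $\varepsilon$ by Step 2 of Section 3. Also $K_\varepsilon\le e^{CT/\varepsilon}$, which handles $\varepsilon$ away from $0$. So $\sup_{\varepsilon,\,t\le T}\|Z_\varepsilon(t)w_0\|_{X_k}<\infty$ for each $w_0\in H^4_{k+2}$. By the Banach–Steinhaus theorem,
$$\|Z_\varepsilon(t)\|_{H^4_{k+2}\to X_k}\le C\qquad(0<\varepsilon\le1,\ t\le T).$$

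For $0\le\varepsilon\le1$ let
$$\mathcal U_\varepsilon(\tau)=e^{\tau(L-i\zeta v+\varepsilon S)},\qquad u_\varepsilon(\tau)=\mathcal U_\varepsilon(\tau)\big[e^{-x^2}\phi\big].$$
For $\varepsilon>0$ we have $\mathcal U_\varepsilon(\tau)=e^{-i\zeta x/\varepsilon}Z_\varepsilon(\varepsilon\tau)e^{i\zeta x/\varepsilon}$. Thus
$$\|u_\varepsilon(\tau)\|_{X_k}\le C\varepsilon^{-4}\qquad(\varepsilon\tau\le T). \tag{22}$$

**Step 3: a growth rate independent of regularity.** Let $|f|_N=\sum_{r+s\le N}\|\partial_x^rv^sf\|_{X_k}$. The group $e^{\tau(\varepsilon S-i\zeta v)}$ preserves these norms. Leibniz's rule gives
$$|Lf|_N\le c_0|f|_N+C_N|f|_{N-1}\qquad(|f|_{-1}:=0),$$
with $c_0$ independent of $N$. Indeed, the only top-order terms are $(\Theta-\nu)\partial_x^rv^sf$ with $r+s=N$, and $\nu\langle\partial_x^Nf\rangle\Phi$. Gronwall's inequality and induction on $N$ give
$$|\mathcal U_\varepsilon(\tau)f|_N\le C_N(1+\tau)^Ne^{c_0\tau}|f|_N. \tag{23}$$

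**Step 4: extrapolation to $\varepsilon=0$.** Put $c_1=c_0+1$. Iterate $N$ times the identity
$$\mathcal U_\varepsilon(\tau)=\mathcal U_0(\tau)+\varepsilon\int_0^\tau\mathcal U_\varepsilon(\tau-\sigma)S\,\mathcal U_0(\sigma)\,d\sigma .$$
By (23) and $|Sf|_j\le|f|_{j+2}$, the function $u_\varepsilon(\tau)$ is a polynomial in $\varepsilon$ of degree less than $N$, plus a remainder of $X_k$ norm at most $C_N\varepsilon^Ne^{c_1\tau}$.

The $N$-th finite difference annihilates the polynomial. So, for $N\varepsilon\le1$,
$$\Big\|\sum_{j=0}^N(-1)^j\binom Nju_{j\varepsilon}(\tau)\Big\|_{X_k}\le C_N\varepsilon^Ne^{c_1\tau}.$$
Choose $\varepsilon=e^{-c_1\tau/N}$. For large $\tau$, estimate (22) applies to every term with $j\ge1$. Hence
$$\|u_0(\tau)\|_{X_k}\le C_Ne^{4c_1\tau/N}.$$
Interpolating with (23) gives
$$\|u_0(\tau)\|_{H^1_k}\le C_N\|u_0(\tau)\|_{X_k}^{1-1/N}|u_0(\tau)|_N^{1/N}\le C_Ne^{5c_1\tau/N}.$$

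In one dimension the $H^1_k$ norm controls the trace at $x=0$. The group $\mathcal U_0$ acts separately at each $x$, so (21) gives $u_0(\tau)|_{x=0}=e^{(z-1)\tau}\phi$. This grows faster than $e^{\tau/2}$, a contradiction when $N>10c_1$. ∎
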